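\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The spectral transition of a Jacobi operator]
{An elementary proof of the spectral transition for a non-self-adjoint Jacobi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Siegl and \v Stampach, of the spectrum of the Jacobi operator $J(\alpha)$ with weights $1,2\alpha,3,4\alpha,\dots$, where $\alpha\in\C$. For $|\alpha|\neq1$ the spectrum is an explicit arithmetic progression of algebraically simple eigenvalues; we read this off from one integral over $[0,\pi]$. For non-real $\alpha$ on the unit circle the essential spectrum is $\C$; we obtain this by applying the matrix to two power sequences. Neither argument uses the theory of elliptic functions or continuation in $\alpha$.
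\end{abstract}

\maketitle

\section{Introduction}

We consider the operator $J(\alpha)$, $\alpha\in\C$, defined in $\ell^2(\N)$ by the matrix
\[
\cJ(\alpha)=\begin{pmatrix}
0&w_1\\
w_1&0&w_2\\
&w_2&0&w_3\\
&&\ddots&\ddots&\ddots
\end{pmatrix},
\qquad w_{2k-1}=2k-1,\quad w_{2k}=2k\alpha .
\]
Its spectrum was found by Siegl and \v Stampach \cite[Thms.~9 and~15, Sec.~5]{SS17}:
\begin{equation}\label{eq:main}
\sigma(J(\alpha))=
\begin{cases}
\dfrac{\pi}{2K(\alpha)}\,(2\Z+1), & |\alpha|<1,\\[3mm]
\C, & |\alpha|=1,\ \alpha\neq\pm1,\\[1mm]
\dfrac{\pi\alpha}{K(1/\alpha)}\,\Z, & |\alpha|>1,
\end{cases}
\end{equation}
where $K$ is the complete elliptic integral of the first kind. In the second case the whole spectrum is essential. In the other two it consists of algebraically simple eigenvalues. Our aim is to prove all of this by elementary means.

For $0<\alpha<1$, the orthogonal polynomials of $\cJ(\alpha)$ are those of Carlitz \cite{Carlitz}, which arise from continued fractions of Stieltjes \cite{Stieltjes}. Their asymptotics follow from Carlitz's generating functions by the Darboux method, see \cite[Sec.~3]{SSt19}. Self-adjoint Jacobi matrices with periodically modulated weights have a general theory, see for instance \cite{JN}. A complex counterpart was developed by \'Swiderski \cite{Swiderski}. His main theorem requires the transfer matrices to have a real limit with negative discriminant, so it does not apply directly here: the two-step transfer matrices of $\cJ(\alpha)$ tend to a diagonal matrix with entries $-\alpha$ and $-1/\alpha$.

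For $|\alpha|<1$, the proof in \cite{SS17} begins with real $\alpha$, where the Weyl function is computed from a continued fraction of Stieltjes and the Fourier series of $\cn$. The formula is then continued in $\alpha$ by perturbation theory, and a theorem on the poles of the Weyl function gives the eigenvalues with their multiplicities. For $|\alpha|=1$, singular sequences are built from an exact solution of the difference equation. Its asymptotics are found by the saddle point method, which needs an inequality for $\sn$ with complex modulus from the separate paper \cite{SS16}.

Two observations remove all of these steps. The first is that the integrals which serve in \cite[Lem.~12]{SS17} to write down the eigenvectors already determine the spectrum and the multiplicities. We take the amplitude $\theta\in[0,\pi]$ as a \emph{real} variable of integration, also for complex $\alpha$. Then $\sn$ becomes $\sin\theta$, and the required estimates are evident. The second is that no exact solution is needed on the unit circle. There are two power sequences $x$ and $y$ with $\|x\|$ arbitrarily large, while $y$, $\cJ(\alpha)x$ and $\cJ(\alpha)y-2(1-\alpha^2)x$ stay bounded. Their linear combinations are approximate eigenvectors for every $z\in\C$.

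Several ingredients are borrowed, although each is proved below. The integrals, their recurrence, and the exponents $1/2$ and $3/2$ in the singular sequences come from \cite{SS17}; the differentiation rule behind the recurrence goes back to Stieltjes. Detecting eigenvalues and multiplicities through a characteristic function is a standard device, see \cite{SSt12,Stampach} for other classes of Jacobi matrices. The further results of \cite{SS17}, such as the completeness of the eigenvectors and the Rodrigues-type formulas, are not treated here.

Section~\ref{sec:gen} contains the operator theory we need, which amounts to the Fredholm alternative. Sections~\ref{sec:in}, \ref{sec:on} and \ref{sec:out} prove the three cases of \eqref{eq:main}; the proof in Section~\ref{sec:on} uses only the definition of $J(\alpha)$. The appendix, on which no proof depends, rewrites the eigenvectors in terms of Jacobian elliptic functions.

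\section{General properties of $J(\alpha)$}\label{sec:gen}

We usually omit $\alpha$ from the notation. The matrix acts on arbitrary sequences by
\[
(\cJ x)_n=w_{n-1}x_{n-1}+w_nx_{n+1},\qquad n\in\N,
\]
where terms with index $0$ are absent. The operator $J$ is the restriction of $\cJ$ to
\[
\Dom J=\{x\in\ell^2(\N)\mid \cJ x\in\ell^2(\N)\}.
\]
It is closed, because convergence in $\ell^2(\N)$ implies entrywise convergence. We denote the standard basis by $\{e_n\}_{n\in\N}$ and use the \emph{bilinear} form $[x,y]=\sum_n x_ny_n$.

The first lemma is a well-known case of Carleman's criterion \cite[Ex.~2.7]{Beckermann}. It says that the minimal and maximal operators of $\cJ$ agree.

\begin{lem}\label{lem:core}
The finitely supported sequences form a core of $J$. Consequently, $[Jx,y]=[x,Jy]$ for all $x,y\in\Dom J$.
\end{lem}

\begin{proof}
For $M\in\N$, let $\chi_M$ be the multiplication by $\max\{1-n/M,0\}$. Then
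\[
(\cJ\chi_Mx-\chi_M\cJ x)_n=b_{n-1}x_{n-1}-b_nx_{n+1},
\]
where $b_n=w_n/M$ for $n<M$ and $b_n=0$ otherwise. We have $|b_n|\le\max\{1,|\alpha|\}$, and each $b_n$ tends to $0$ as $M\to\infty$. By dominated convergence, $\chi_Mx\to x$ and $J\chi_Mx\to Jx$ for every $x\in\Dom J$. The second claim is clear for finitely supported $x$ and follows in general by taking this limit.
\end{proof}

\begin{lem}\label{lem:fred}
Let $|\alpha|\neq1$. If $z\in\C$ is not an eigenvalue of $J$, then $z\in\rho(J)$ and $(J-z)^{-1}$ is compact.
\end{lem}

\begin{proof}
Let $U$ be the unitary operator interchanging $e_{2k-1}$ and $e_{2k}$ for all $k\in\N$. Let $V$ be the one fixing $e_1$ and interchanging $e_{2k}$ and $e_{2k+1}$. Since $|\alpha|\ne1$, the operator $W=U+\alpha V$ is boundedly invertible by the Neumann series.

Put $\Lambda=\diag(1,2,3,\dots)$. On finitely supported sequences, $J=W\Lambda+R$ with the bounded operator $R$ given by
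\[
Re_1=-\alpha e_1,\qquad Re_{n+1}=-\frac{w_n}{n}\,e_n,\quad n\in\N .
\]
Taking closures and using Lemma~\ref{lem:core}, we get $\Dom J=\Dom\Lambda$ and
\[
J-z=\bigl(W+(R-z)\Lambda^{-1}\bigr)\Lambda .
\]
As $\Lambda^{-1}$ is compact, the first factor is a compact perturbation of an invertible operator. If $z$ is not an eigenvalue, this factor is injective, and hence invertible by the Fredholm alternative. Both claims follow.
\end{proof}

Off the unit circle, it is therefore enough to produce one square summable solution of the difference equation for each $z$.

\begin{prop}\label{prop:char}
Let $\alpha\neq0$ and $|\alpha|\neq1$. Suppose that $u:\C\to\ell^2(\N)\setminus\{0\}$ is continuous, that $F$ is an entire function with only simple zeros, and that
\[
(\cJ-z)u(z)=F(z)e_1,\qquad z\in\C .
\]
Then $\sigma(J)$ is the set of zeros of $F$. Each zero $\lambda$ is an algebraically simple eigenvalue with eigenvector $u(\lambda)$.
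\end{prop}

\begin{proof}
Clearly $u(z)\in\Dom J$, and the zeros of $F$ are eigenvalues. Conversely, let $\lambda\in\sigma(J)$. By Lemma~\ref{lem:fred}, $Jy=\lambda y$ for some $y\neq0$. Since no $w_n$ vanishes, a solution of this equation is determined by its first entry. Thus $y_1\ne0$ and $\ker(J-\lambda)$ is one-dimensional. By Lemma~\ref{lem:core},
\[
F(z)y_1=[y,(J-z)u(z)]=(\lambda-z)[y,u(z)].
\]
Hence $F(\lambda)=0$, so $u(\lambda)$ spans $\ker(J-\lambda)$. Dividing by $\lambda-z$ and letting $z\to\lambda$, we also get
\[
[y,u(\lambda)]=-F'(\lambda)y_1\neq0 .
\]
On the other hand, $[y,(J-\lambda)x]=0$ for all $x\in\Dom J$. So $u(\lambda)$ is not in the range of $J-\lambda$, and there is no Jordan chain of length two. As the resolvent is compact, $\lambda$ has algebraic multiplicity one.
\end{proof}

\section{The case $|\alpha|<1$}\label{sec:in}

\subsection{Preliminaries}

For $|\alpha|<1$, we have
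\[
K(\alpha)=\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1-\alpha^2\sin^2\theta}}
\]
with the principal square root. The integrand has positive real part, so $K(\alpha)\neq0$. Define smooth functions of $\theta\in[0,\pi]$ by
\begin{equation}\label{eq:scd}
s=\sin\theta,\qquad c=\cos\theta,\qquad d=\sqrt{1-\alpha^2\sin^2\theta},\qquad
t=\int_{\pi/2}^{\theta}\frac{\dd\vartheta}{d(\vartheta)} .
\end{equation}
They satisfy
\begin{equation}\label{eq:rel}
\begin{gathered}
c^2=1-s^2,\qquad d^2=1-\alpha^2s^2,\\
s'=cd\,t',\qquad c'=-sd\,t',\qquad d'=-\alpha^2sc\,t' .
\end{gathered}
\end{equation}
Define the sequences $\phi(\theta)$ and $u(z)$, $z\in\C$, by
\begin{equation}\label{eq:u}
\begin{gathered}
\phi_{2k+1}=(-\alpha)^k\,c\,s^{2k},\qquad
\phi_{2k+2}=\ii(-\alpha)^k\,d\,s^{2k+1},\qquad k\ge0,\\
u_n(z)=\ii\int_0^\pi e^{-\ii zt}\,\phi_n\,t'\,\dd\theta,\qquad n\in\N .
\end{gathered}
\end{equation}
We state the next lemma so that it can be used again in Section~\ref{sec:out}.

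\begin{lem}\label{lem:rec}
Let $\alpha\in\C$, let $s,c,d,t$ be any smooth functions on $[0,\pi]$ satisfying \eqref{eq:rel}, and let $\phi$ and $u$ be given by \eqref{eq:u}. Then, entrywise,
\[
(\cJ-z)u(z)=e^{-\ii zt(\pi)}\phi(\pi)-e^{-\ii zt(0)}\phi(0).
\]
\end{lem}

\begin{proof}
For $m\ge0$, with $ms^{m-1}$ read as $0$ if $m=0$, relations \eqref{eq:rel} give
\begin{align*}
(c\,s^m)'&=t'd\,\bigl(ms^{m-1}-(m+1)s^{m+1}\bigr),\\
(d\,s^m)'&=t'c\,\bigl(ms^{m-1}-(m+1)\alpha^2s^{m+1}\bigr).
\end{align*}
Taking $m=2k$ in the first line and $m=2k+1$ in the second, we obtain
\begin{align*}
\phi_{2k+1}'&=\ii t'\bigl(2k\alpha\,\phi_{2k}+(2k+1)\phi_{2k+2}\bigr),\\
\phi_{2k+2}'&=\ii t'\bigl((2k+1)\phi_{2k+1}+(2k+2)\alpha\,\phi_{2k+3}\bigr),
\end{align*}
that is, $\phi'=\ii t'\cJ\phi$. Hence $(e^{-\ii zt}\phi)'=\ii t'e^{-\ii zt}(\cJ-z)\phi$, and it remains to integrate over $[0,\pi]$.
\end{proof}

We also use the fact that high powers of the sine concentrate at $\pi/2$. With $I_m=\int_0^\pi\sin^m\theta\,\dd\theta$, every smooth function $g$ on $[0,\pi]$ satisfies
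\begin{equation}\label{eq:conc}
\int_0^\pi g(\theta)\sin^m\theta\,\dd\theta=I_m\bigl(g(\pi/2)+O(1/m)\bigr),\qquad m\to\infty .
\end{equation}
Indeed, $g(\theta)+g(\pi-\theta)-2g(\pi/2)=O(\cos^2\theta)$, and the integral of $\cos^2\theta\sin^m\theta$ over $[0,\pi]$ equals $I_m/(m+2)$.

\subsection{The spectrum}

\begin{thm}\label{thm:in}
Let $|\alpha|<1$. Then $J(\alpha)$ has compact resolvent and
\[
\sigma(J(\alpha))=\sigma_p(J(\alpha))=\{\lambda_N\}_{N\in\Z},\qquad
\lambda_N=\frac{(2N+1)\pi}{2K(\alpha)} .
\]
Each $\lambda_N$ is algebraically simple and, for $\alpha\neq0$, has the eigenvector $u(\lambda_N)$. If $\Re\alpha=0$, the spectrum is real.
\end{thm}

\begin{proof}
The operator $J(0)$ is the orthogonal sum of the blocks $\left(\begin{smallmatrix}0&n\\ n&0\end{smallmatrix}\right)$ with $n$ odd, and $K(0)=\pi/2$. So let $\alpha\neq0$. We check the assumptions of Proposition~\ref{prop:char}.

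Since $\phi(0)=e_1$, $\phi(\pi)=-e_1$ and $t(\pi)=-t(0)=K(\alpha)$, Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:cos}
(\cJ-z)u(z)=-2\cos(K(\alpha)z)\,e_1 .
\end{equation}
The zeros of $\cos(K(\alpha)z)$ are the numbers $\lambda_N$, and they are simple. As $|s|\le1$, the entries $u_{2k+1}(z)$ and $u_{2k+2}(z)$ are $O(|\alpha|^k)$, locally uniformly in $z$. Hence $u$ maps $\C$ continuously into $\ell^2(\N)$. Finally, by \eqref{eq:conc} and $t(\pi/2)=0$,
\begin{equation}\label{eq:even}
u_{2k+2}(z)=-(-\alpha)^k\int_0^\pi e^{-\ii zt}\sin^{2k+1}\theta\,\dd\theta
=-(-\alpha)^kI_{2k+1}\bigl(1+O(1/k)\bigr),
\end{equation}
so $u(z)\neq0$. Proposition~\ref{prop:char} and Lemma~\ref{lem:fred} now apply. The last claim holds because $K(\alpha)>0$ when $\alpha^2\le0$.
\end{proof}

\subsection{Eigenvectors and their asymptotics}

Two by-products are worth recording. By \eqref{eq:cos}, the Weyl function is
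\[
[e_1,(J(\alpha)-z)^{-1}e_1]=-\frac{u_1(z)}{2\cos(K(\alpha)z)},\qquad z\in\rho(J(\alpha)).
\]
We also recover the asymptotics of the eigenvectors found in \cite[Prop.~13]{SS17}.

\begin{prop}
Let $0<|\alpha|<1$ and $z\in\C$. Then, as $k\to\infty$,
\begin{align*}
u_{2k+1}(z)&=-\sqrt\pi\,\frac{(-\alpha)^k}{k^{3/2}}\left(\frac{z}{2(1-\alpha^2)}+O(1/k)\right),\\
u_{2k+2}(z)&=-\sqrt\pi\,\frac{(-\alpha)^k}{k^{1/2}}\bigl(1+O(1/k)\bigr).
\end{align*}
\end{prop}

\begin{proof}
The second formula is \eqref{eq:even} combined with Wallis' formula $I_{2k+1}=\sqrt{\pi/k}\,(1+O(1/k))$. For the first, put $g=e^{-\ii zt}/d$ and integrate by parts to get
\[
u_{2k+1}(z)=-\frac{\ii(-\alpha)^k}{2k+1}\int_0^\pi g'(\theta)\sin^{2k+1}\theta\,\dd\theta .
\]
Now apply \eqref{eq:conc} to $g'$, noting that $g'(\pi/2)=-\ii z/(1-\alpha^2)$.
\end{proof}

\section{The case $|\alpha|=1$}\label{sec:on}

As in \cite{SS17}, the essential spectrum is the set $\sigma_{e2}$ of \cite[Sec.~IX.1]{EE}. Thus $z\in\sigma_{e2}(J)$ if and only if there is a singular sequence, that is, a weakly null sequence of unit vectors $f_j\in\Dom J$ with $(J-z)f_j\to0$.

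\begin{thm}\label{thm:on}
If $\alpha$ is a non-real point of the unit circle, then $\sigma(J(\alpha))=\sigma_{e2}(J(\alpha))=\C$.
\end{thm}

\begin{proof}
Put $\gamma=2(1-\alpha^2)\neq0$. For $p\in(1/2,1]$, define $x,y\in\ell^2(\N)$ by
\[
x_{2k-1}=(-\alpha)^{-k}k^{-p},\qquad y_{2k}=(-\alpha)^{-k}k^{-p-1},\qquad x_{2k}=y_{2k-1}=0,\qquad k\in\N .
\]
All $O$-terms below are uniform in $p$ and $k$. Since $|\alpha|=1$, comparison with an integral gives
\begin{equation}\label{eq:norms}
\frac1{2p-1}\le\|x\|^2\le\frac{2}{2p-1},\qquad \|y\|=O(1).
\end{equation}
The odd entries of $\cJ x$ and the even entries of $\cJ y$ vanish, and $|(\cJ y)_1|=1$. For the remaining entries, we use $(k\pm1)^{-p}=k^{-p}\bigl(1\mp p/k+O(k^{-2})\bigr)$ and find
\begin{align*}
(\cJ x)_{2k}&=(-\alpha)^{-k}\bigl((2k-1)k^{-p}-2k(k+1)^{-p}\bigr)\\
&=(2p-1)\,x_{2k-1}+O(k^{-3/2}), && k\ge1,\\[1mm]
(\cJ y)_{2k-1}&=(-\alpha)^{-k}\bigl((2k-1)k^{-p-1}-2\alpha^2(k-1)^{-p}\bigr)\\
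&=\gamma\,x_{2k-1}+O(k^{-3/2}), && k\ge2 .
\end{align*}
By \eqref{eq:norms}, $(2p-1)\|x\|\le\sqrt2$. Hence $x,y\in\Dom J$ and
\[
\|Jx\|=O(1),\qquad \|Jy-\gamma x\|=O(1).
\]

Now fix $z\in\C$ and set $f=\gamma x+zy$. Then
\[
(J-z)f=\gamma Jx+z(Jy-\gamma x)-z^2y
\]
remains bounded in $\ell^2(\N)$ as $p\to1/2$, whereas $\|f\|\ge|\gamma|\,\|x\|\to\infty$. Each entry of $f$ remains bounded as well, so $f/\|f\|$ tends weakly to zero. Along any sequence $p_j\to1/2$, the vectors $f/\|f\|$ therefore form a singular sequence.
\end{proof}

\begin{rem}
The two excluded points can be handled in the same way. By Lemma~\ref{lem:core}, $J(1)$ is self-adjoint. For $z\in\R$ and $f_n=\ii^n n^{-p-\ii z/2}$, Taylor's formula gives
\[
\bigl((\cJ(1)-z)f\bigr)_n=\ii(1-2p)f_n+O(n^{-3/2}).
\]
Letting $p\to1/2$, we get $\sigma(J(1))=\sigma_{e2}(J(1))=\R$. The same holds for $J(-1)$, which is conjugate to $J(1)$ by a diagonal matrix of signs.
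\end{rem}

\section{The case $|\alpha|>1$}\label{sec:out}

Here it suffices to choose another solution of \eqref{eq:rel}. Put $\beta=1/\alpha$ and replace \eqref{eq:scd} by
\[
s=\beta\sin\theta,\qquad c=\sqrt{1-\beta^2\sin^2\theta},\qquad d=\cos\theta,\qquad
t=\beta\int_{\pi/2}^{\theta}\frac{\dd\vartheta}{c(\vartheta)} .
\]
This choice corresponds to Jacobi's reciprocal modulus transformation. Relations \eqref{eq:rel} follow at once from $ct'=\beta$. Let $\phi$ and $u$ be defined by \eqref{eq:u} with these functions.

\begin{thm}\label{thm:out}
Let $|\alpha|>1$. Then $J(\alpha)$ has compact resolvent and
\[
\sigma(J(\alpha))=\sigma_p(J(\alpha))=\frac{\pi\alpha}{K(1/\alpha)}\,\Z .
\]
Each eigenvalue $\lambda$ is algebraically simple and has the eigenvector $u(\lambda)$.
\end{thm}

\begin{proof}
Now $\phi(0)=\phi(\pi)=e_1$ and $t(\pi)=-t(0)=\beta K(\beta)\ne0$, so Lemma~\ref{lem:rec} gives
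\[
(\cJ-z)u(z)=-2\ii\sin\bigl(\beta K(\beta)z\bigr)\,e_1 .
\]
Since $|\alpha^ks^{2k}|\le|\beta|^k$, the entries $u_{2k+1}(z)$ and $u_{2k+2}(z)$ are $O(|\beta|^k)$, locally uniformly in $z$. Hence $u$ maps $\C$ continuously into $\ell^2(\N)$. By \eqref{eq:conc},
\[
u_{2k+1}(z)=\ii\beta(-\beta)^k\int_0^\pi e^{-\ii zt}\sin^{2k}\theta\,\dd\theta\neq0
\]
for large $k$. Proposition~\ref{prop:char} and Lemma~\ref{lem:fred} complete the proof.
\end{proof}

\appendix

\section{Relation to Jacobian elliptic functions}

Let $0<\alpha<1$, let $s,c,d,t$ be as in \eqref{eq:scd}, and put $\tau=t+K(\alpha)$. By Jacobi's definition, $\theta$ is the amplitude of $\tau$, and $s,c,d$ are the values of $\sn,\cn,\dn$ at $\tau$ with modulus $\alpha$. So \eqref{eq:u} becomes
\begin{align*}
u_{2k+1}(z)&=\ii(-\alpha)^ke^{\ii K(\alpha)z}\int_0^{2K(\alpha)}e^{-\ii z\tau}\cn(\tau,\alpha)\sn^{2k}(\tau,\alpha)\,\dd\tau,\\
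u_{2k+2}(z)&=-(-\alpha)^ke^{\ii K(\alpha)z}\int_0^{2K(\alpha)}e^{-\ii z\tau}\dn(\tau,\alpha)\sn^{2k+1}(\tau,\alpha)\,\dd\tau .
\end{align*}
The left-hand sides are analytic in the disk $|\alpha|<1$. So are the right-hand sides, integrated along the line segment. Indeed, the representation by theta quotients shows that $\sn$, $\cn$ and $\dn$ at $(rK(\alpha),\alpha)$ are jointly continuous for $r\in\R$, $|\alpha|<1$, and analytic in $\alpha$; see \cite[Sec.~2.1]{SS16}. The two formulas therefore hold in the whole disk, and the eigenvector $v^{(N)}$ of \cite[Prop.~13]{SS17} equals $e^{-\ii K(\alpha)\lambda_N}u(\lambda_N)$.

\end{document}
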